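\documentclass[11pt]{article}
\usepackage[letterpaper,total={6in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cone}{\operatorname{cone}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
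\newtheorem{remark}[theorem]{Remark}

\title{The Hodge--Riemann Relations Do Not Characterize\\ the Cohomology Algebras of K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct graded Artinian Gorenstein algebras over $\Q$, of every socle degree $n\geq 3$, which satisfy the hard Lefschetz theorem and the Hodge--Riemann relations but are not, even after extending scalars to $\R$, the even cohomology of any compact K\"ahler manifold. The smallest has Hilbert function $(1,5,5,1)$, and the examples with this Hilbert function fill an open set. In particular, the Hodge index theorem is not the only restriction on the cubic forms of K\"ahler threefolds. In contrast, we use cohomological blow ups to show that it is the only restriction on the cubic form of a \emph{subspace} of divisor classes containing an ample class. We also show that our examples remain non-K\"ahler after any number of blow ups at points.
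\end{abstract}

\tableofcontents

\section{Introduction}

Given a standard graded Artinian Gorenstein (AG) algebra $A$ over $\Q$ of socle degree $n$, one may ask for a compact K\"ahler manifold $X$ whose even cohomology is $A$. Hodge theory suggests the natural candidates: the algebras with a linear form satisfying the hard Lefschetz theorem and the Hodge--Riemann relations (HRR). In this paper we show that for every $n\geq 3$ some of these candidates do not occur. This remains so if one works over $\R$, allows $X$ to have arbitrary odd cohomology, and asks only that $A$ and $X$ have the same form of degree $n$ on $A_1\cong H^2(X)$.

The question is a case of the construction problem in K\"ahler geometry; see C.~Simpson \cite{Simpson}. Compact K\"ahler manifolds are formal \cite{DGMS}, so in the simply connected case the problem of describing their real homotopy types is that of describing their real cohomology algebras. For threefolds the essential datum is the cubic form $G(v)=\int_Xv^3$ on $H^2(X)$, and C.~Okonek and A.~Van de Ven \cite{OV} raised the problem of deciding which cubic forms occur. When $h^{2,0}(X)=0$, a K\"ahler class $\omega$ satisfies
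\begin{equation}\label{eq:index}
G(\omega)>0,\qquad G(\omega,\cdot\,,\cdot)\ \text{ has signature }(1,b_2-1).
\end{equation}
The classes satisfying \eqref{eq:index} make up the \emph{index cone}, and HRR in socle degree three says exactly that this cone is not empty. The index cone is used to rule out K\"ahler structures in \cite{OV,Schmitt}. C.~Voisin \cite{Voisin} found far-reaching restrictions by asking whether an algebra carries a compatible, or a polarized, Hodge structure. An algebra with HRR passes all of these tests, because one can declare every class to be of type $(i,i)$. Other known restrictions involve the fundamental group, the Hodge numbers, or integral and characteristic class data, e.g.\ \cite{ST}. To our knowledge, no algebra with HRR was known to be excluded on the basis of its real isomorphism class.

Our basic example is the following rational cubic form on $\R\oplus\C\oplus\C=\R^5$:
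\begin{equation}\label{eq:main}
G(s,z,w)=s^3+\Re(z^3)+\Re(w^3)-\tfrac{3}{10}\,s\left(|z|^2+|w|^2+\Re(z\bar w)\right).
\end{equation}
It satisfies \eqref{eq:index} at $\omega=(1,0,0)$. We prove that \emph{neither $G$, nor any sufficiently close cubic form, is the cup form of a compact K\"ahler threefold}. More generally, for $n=3$ and every $r\geq5$, and for $n\geq 4$ and every $r\geq6$, we obtain an AG algebra with HRR of socle degree $n$ and embedding dimension $r$ which is not the even cohomology of a K\"ahler manifold (Theorem \ref{thm:main}). These algebras are the cohomology of closed, simply connected, formal manifolds (Corollary \ref{cor:manifolds}).

The first ingredient is the cohomological blow up of A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu and J.~Watanabe \cite{IMMSW}. Their idea is that blowing up is an operation on AG algebras, which makes sense and preserves the strong Lefschetz property whether or not there is a manifold behind it. We apply it in both directions. Blowing up $\Q[H]/(H^4)$ at many points and then restricting to a subspace of linear forms produces forms
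\[
(hs)^3-\sum_j\left(\varepsilon_js+\lambda_j(y)\right)^3 ,
\]
and we show that these are \emph{all} the rational cubic forms with non-empty index cone (Theorem \ref{thm:sub}). Subalgebras generated by divisors on blow ups were used earlier, for a different purpose, by J.~Huh and B.~Wang \cite{HW}. When the $\varepsilon_j$ are small, the part of the form which is cubic in $y$ dominates the part which is quadratic in $y$, as in \eqref{eq:main}. The blown up variety accommodates this by means of its exceptional divisors, but the subspace need not contain any class which could play their role.

The second ingredient turns this observation into an obstruction (Theorem \ref{thm:obstruction}). The class $D$ of a prime divisor on a threefold has a quadratic form $G(D,\cdot\,,\cdot)$ with just one positive eigenvalue, which bounds the effective cone from outside. This fact has been used extensively by P.~M.~H.~Wilson for Calabi--Yau threefolds \cite{Wilson}. A vanishing argument bounds the same cone from inside, again in terms of $G$ alone. For the forms which we call \emph{narrow}, such as \eqref{eq:main}, the two bounds are incompatible (Proposition \ref{prop:example}, Corollary \ref{cor:narrow}).

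To pass to other values of $n$ and $r$ we return to cohomological blow ups. Starting from a narrow form, we take the product with a projective space and blow up at points, which preserves HRR. A three-dimensional linear section of a hypothetical K\"ahler model then has the cubic form of a cohomological blow up of the narrow form along a curve and some points (Lemma \ref{lem:section}). We show that the obstruction survives these blow ups (Proposition \ref{prop:blowups}).

Section \ref{sec:prelim} fixes notation for AG algebras and HRR. Section \ref{sec:blowup} treats cohomological blow ups and proves the positive result on subspaces. The obstruction is established in Section \ref{sec:restriction}, and narrow forms are introduced in Section \ref{sec:narrow}. Section \ref{sec:main} contains the proof of the main theorem. In Section \ref{sec:top} we pass from algebras to manifolds and list the cases we leave open. The appendix indexes the examples.

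\section{AG Algebras, Intersection Forms, and Hodge--Riemann Relations}\label{sec:prelim}

Let $\F$ be $\Q$ or $\R$. Our AG algebras $A=\bigoplus_{i=0}^nA_i$ are standard graded and \emph{oriented}, that is, equipped with an isomorphism $\int\colon A_n\to\F$. By Macaulay duality, $A$ is determined by its \emph{intersection form} $\Phi(v)=\int v^n$ on $V=A_1$. Conversely, a form $\Phi$ of degree $n$ on $V$ whose first partial derivatives are linearly independent is the intersection form of a unique such algebra $A_\Phi$. We use the same letter for a form and its symmetric multilinear form, so that $\Phi(v)=\Phi(v,\ldots,v)$. A form is \emph{nonsingular} if its partial derivatives have no common complex zero other than the origin.

The \emph{index} of a real quadratic form is the largest dimension of a subspace on which it is positive definite. For a cubic form $G$ and a vector $v$ we write $\ind_G(v)$ for the index of $G(v,\cdot\,,\cdot)$.

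\begin{definition}[HRR]
Let $\omega\in A_1$, and for $0\leq i\leq n/2$ put $Q_i(a,b)=\int\omega^{n-2i}ab$ on $A_i\otimes\R$. The algebra $A$ \emph{satisfies HRR at $\omega$} if each $Q_i$ is nondegenerate (the hard Lefschetz property) and $(-1)^iQ_i$ is positive definite on the kernel of $\omega^{n-2i+1}$ in $A_i\otimes\R$.
\end{definition}

We need two standard facts; see \cite[Section 7]{AHK}. The signature of a form is understood here as the number of positive eigenvalues minus the number of negative ones.

\begin{lemma}\label{lem:HRR}
\begin{enumerate}
\item Put $h_j=\dim A_j$ and $h_{-1}=0$. Then $A$ satisfies HRR at $\omega$ if and only if, for each $i\leq n/2$, the form $Q_i$ is nondegenerate of signature $\sum_{j=0}^i(-1)^j(h_j-h_{j-1})$.
\item If $A$ and $A'$ satisfy HRR at $\omega$ and $\omega'$, then $A\otimes A'$ satisfies HRR at $\omega\otimes1+1\otimes\omega'$.
\end{enumerate}
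\end{lemma}

For $n=3$, part (1) says that HRR is Condition \eqref{eq:index}.

\begin{definition}[Realizable form]\label{def:real}
A form $\Phi$ of degree $n$ on $V$ is \emph{realizable} if there are a connected compact K\"ahler manifold $X$ of dimension $n$, a linear isomorphism $V\otimes\R\cong H^2(X,\R)$, and a real number $c\neq0$, such that $\int_Xv^n=c\,\Phi(v)$ for all $v$.
\end{definition}

If $A_\Phi\otimes\R\cong H^{2\bullet}(X,\R)$ for a compact K\"ahler manifold $X$, then $\Phi$ is realizable. In the smallest cases HRR is enough.

\begin{example}\label{ex:small}
If $n=2$ and $\dim A_1=r$, then HRR says that $\Phi$ has one positive and $r-1$ negative eigenvalues. It is realized by $\PP^2$ blown up at $r-1$ points. If $n=3$ and $r\leq2$, then over $\R$ the intersection form is equivalent to one of $x^3$, $x^2y$, $x^3-y^3$, $xy(x+y)$. These are realized by $\PP^3$, by $\PP^2\times\PP^1$, by the blow up of $\PP^3$ at a point, and by the flag variety of $\C^3$.
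\end{example}

\section{Cohomological Blow Ups and Cubic Forms}\label{sec:blowup}

Let $\pi\colon A\to T$ be a surjection of oriented AG algebras of socle degrees $n$ and $n-e$, where $e\geq2$. Its Thom class $\theta\in A_e$ is defined by $\int_A\theta a=\int_T\pi(a)$. For $a_i\in A_i$ and $\lambda\neq0$, the \emph{cohomological blow up}
\[
\tilde A=\frac{A[\xi]}{\left(\xi\cdot\ker\pi,\ \ \xi^e+a_1\xi^{e-1}+\cdots+a_{e-1}\xi+\lambda\theta\right)}
\]
is a standard graded AG algebra of socle degree $n$. It contains $A$, from which it inherits its orientation, and $\tilde A=A\oplus T\xi\oplus\cdots\oplus T\xi^{e-1}$ as a vector space \cite[Section 3]{IMMSW}. We use two special cases.

\begin{construction}\label{con:blowup}
\begin{enumerate}
\item (\emph{At a point.}) Take $T=\F$ and the polynomial $\xi^n+\theta$. Then $\xi A_1=0$ and $\int\xi^n=-1$. If $A=A_\Phi$, the intersection form of $\tilde A$ is
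\[
\textstyle\int(v+m\xi)^n=\Phi(v)-m^n .
\]
\item (\emph{Along a curve.}) Let $A=A_G$ with $G$ cubic. Let $a\in A_1$ satisfy $G(a)=1$, and put $\ell(v)=G(a,a,v)$. Map $A$ onto $T=\F[t]/(t^2)$ by $v\mapsto\ell(v)t$, with $\int_Tt=1$, so that $\theta=a^2$. For $\beta\neq0$ take the polynomial $\xi^2+(\nu/\beta)a\xi+\beta a^2$. Then $\xi A_2=0$, $\int\xi^2v=-\beta\ell(v)$ and $\int\xi^3=\nu$. The intersection form of $\tilde A$ is therefore
\[
\textstyle\int(v+\tau\xi)^3=G(v)-3\beta\tau^2\ell(v)+\nu\tau^3 .
\]
\end{enumerate}
\end{construction}

Cohomological blow ups preserve the strong Lefschetz property in characteristic zero \cite[Section 8]{IMMSW}. At a point it is easy to keep track of the signs as well.

\begin{lemma}\label{lem:point}
If $A$ satisfies HRR at $\omega$, then its blow up at a point satisfies HRR at $\omega+\varepsilon\xi$ whenever $\varepsilon>0$ and $\varepsilon^n<\int\omega^n$.
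\end{lemma}
\begin{proof}
We have $\int(\omega+\varepsilon\xi)^n=\int\omega^n-\varepsilon^n>0$. For $1\leq i\leq n/2$ we have $\tilde A_i=A_i\oplus\F\xi^i$, and $\tilde Q_i$ is the orthogonal sum of $Q_i$ and the form $\langle-\varepsilon^{n-2i}\rangle$. Thus $\tilde Q_i$ is nondegenerate and its signature is one less than that of $Q_i$. Among the differences $h_j-h_{j-1}$ with $j\leq n/2$, only $h_1-h_0$ changes, and it increases by one. Now apply Lemma \ref{lem:HRR}(1).
\end{proof}

The next theorem solves the realization problem for subspaces of $H^2$.

\begin{theorem}\label{thm:sub}
Let $G$ be a cubic form on a $\Q$-vector space $V$, and let $\omega\in V$. The following are equivalent.
\begin{enumerate}
\item $G(\omega)>0$, and $G(\omega,\cdot\,,\cdot)$ is nondegenerate of index one.
\item There are a blow up $Y$ of $\PP^3$ at finitely many distinct points and an injective linear map $\iota\colon V\to H^2(Y,\Q)$ such that $\iota(\omega)$ is ample and $\iota(v)^3=G(v)$ for all $v\in V$.
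\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) is the Hodge index theorem. Assume (1), and let $W$ be the kernel of $G(\omega,\omega,\cdot)$. For $y\in W$ we have
\[
G(s\omega+y)=gs^3-3s\,q(y)+c(y),
\]
with $g>0$, $q$ positive definite and $c$ cubic. Cubes of linear forms span all cubic forms, and every rational number is a finite sum of rational cubes. So $c=6\sum_{j=1}^{N_1}\mu_j^3$ for some rational linear forms $\mu_j$ on $W$. For small rational $\varepsilon>0$ the form $q-6\varepsilon\sum\mu_j^2$ is positive definite. Diagonalizing it and using the four squares theorem, we write it as $2\varepsilon\sum_{i=1}^{N_2}\nu_i^2$, where $N_2=4\dim W$ and the $\nu_i$ are rational linear forms. Consider the $N=3N_1+2N_2$ linear forms
\[
\varepsilon s+\mu_j,\quad \varepsilon s+\mu_j,\quad \varepsilon s-2\mu_j,\quad \varepsilon s+\nu_i,\quad \varepsilon s-\nu_i .
\]
The sum of their cubes is $N\varepsilon^3s^3+3sq-c$. Since $N$ does not depend on $\varepsilon$, we may assume $N\varepsilon<g^{1/3}/2$.

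Choose $h\in\Q$ so that $R=h^3-g-N\varepsilon^3$ is positive and $3R^{1/3}<g^{1/3}/2$. Every positive rational number is a sum of three positive rational cubes \cite[\S13.6]{HardyWright}, say $R=\varepsilon_1^3+\varepsilon_2^3+\varepsilon_3^3$. Add the forms $\varepsilon_1s,\varepsilon_2s,\varepsilon_3s$ to the list, and call the resulting forms $L_1,\ldots,L_{N+3}$. Then
\[
G=(hs)^3-\sum_jL_j^3,\qquad L_j(\omega)>0,\qquad\sum_jL_j(\omega)<h .
\]
Let $Y$ be the blow up of $\PP^3$ at $N+3$ points, with hyperplane class $H$ and exceptional divisors $E_j$. Put $\iota(v)=hsH-\sum L_j(v)E_j$ for $v=s\omega+y$. By Construction \ref{con:blowup}(1), with $\xi=-E_j$, we have $\iota(v)^3=G(v)$. The map $\iota$ is injective because $G(\omega,\cdot\,,\cdot)$ is nondegenerate. Finally, $\iota(\omega)$ is a combination with positive coefficients of $H$ and all the $H-E_j$. These classes define a closed embedding $Y\to\PP^3\times(\PP^2)^{N+3}$, so $\iota(\omega)$ is ample.
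\end{proof}

\begin{remark}\label{rem:lorentzian}
J.~Huh \cite{Huh} has shown that some Lorentzian cubics are not limits of volume polynomials of nef divisors, using the reverse Khovanskii--Teissier inequality. In that problem the cone spanned by the divisors is prescribed. By Theorem \ref{thm:sub}, every rational cubic form with HRR becomes a volume polynomial of ample divisors in a basis close enough to $\omega$. Hence no inequality among intersection numbers of nef classes can show that it is not realizable. An obstruction has to use that $V$ is \emph{all} of $H^2$.
\end{remark}

\section{Restrictions on Intersection Forms}\label{sec:restriction}

Throughout this section $Z$ is a smooth complex projective threefold, $N^1=N^1(Z)_\R$ is its space of real divisor classes modulo numerical equivalence, and $F(\alpha)=\alpha^3$. We use the following facts from \cite[Section 2.2]{Laz}. The big cone is open, and its closure is the pseudo-effective cone. Every big class is a positive combination of prime divisors. The volume is a continuous function on $N^1$ which is positive exactly on the big cone, and for a divisor $L$ it equals $\limsup_m 6h^0(Z,mL)/m^3$.

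\begin{lemma}\label{lem:prime}
If $D$ is a prime divisor on $Z$, then $\ind_F(D)=1$.
\end{lemma}
\begin{proof}
The form $F(D,\cdot\,,\cdot)$ is pulled back from the intersection form of a resolution of $D$. Its index is thus at most one, by the Hodge index theorem for surfaces. It is positive on an ample class.
\end{proof}

The vanishing argument in the next proof is a simple case of one by A.~K\"uronya \cite{Kuronya}.

\begin{proposition}\label{prop:volume}
Let $\omega$ be the class of an ample divisor. If $\alpha\in N^1$ is pseudo-effective and $\alpha\cdot\omega\cdot D\geq0$ for every prime divisor $D$, then $\vol(\alpha)\geq\alpha^3$.
\end{proposition}
\begin{proof}
We may assume that $\omega$ is very ample. Adding an ample class to $\alpha$ preserves the hypotheses, and both sides of the inequality are continuous. So we may assume that $\alpha$ is rational and big, and it is enough to treat $\alpha+\varepsilon\omega$ for rational $\varepsilon>0$.

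A positive multiple of $\alpha$ is the class of an effective divisor $\sum e_iD_i$. By Bertini's theorems, a general member $S$ of the linear system of $\omega$ is a smooth surface and each $C_i=S\cap D_i$ is an irreducible curve. The class $\alpha|_S$ is a positive combination of the $C_i$, so it is non-negative on all other curves in $S$. It is non-negative on $C_i$ because $\alpha\cdot\omega\cdot D_i\geq0$. Thus $\alpha|_S$ is nef. Let $L$ be a divisor whose class is a positive multiple of $\alpha+\varepsilon\omega$. Then $L|_S$ is ample.

By Kodaira vanishing there is an $m_0$ such that $H^1(S,\cO_S(mL+jS))=0$ for all $m\geq m_0$ and $j\geq0$. For such $m$ and $j$, the sequence
\[
0\to\cO_Z(mL+jS)\to\cO_Z(mL+(j+1)S)\to\cO_S(mL+(j+1)S)\to0
\]
shows that $H^2(Z,mL+jS)$ injects into $H^2(Z,mL+(j+1)S)$. These groups vanish for large $j$ by Serre's theorem, so $H^2(Z,mL)=0$. Therefore
\[
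h^0(Z,mL)\geq\chi(Z,mL)=\tfrac16L^3m^3+O(m^2),
\]
and $\vol(L)\geq L^3$.
\end{proof}

The hypothesis on prime divisors cannot be dropped.

\begin{example}\label{ex:HE}
On the blow up of $\PP^3$ at a point, take $\omega=2H-E$ and $\alpha=H+E$. Then $\vol(\alpha)=1$ while $\alpha^3=2$. Here $\alpha\cdot\omega\cdot E=-1$.
\end{example}

Combining Lemma \ref{lem:prime} and Proposition \ref{prop:volume} gives a statement which mentions only $F$ and $\omega$.

\begin{theorem}\label{thm:obstruction}
Let $\omega$ be the class of an ample divisor on $Z$, and put
\[
\cL=\{D\in N^1\mid\ind_F(D)=1,\ F(\omega,\omega,D)>0\}.
\]
Let $(\alpha_u)_{0\leq u\leq1}$ be a continuous path in $N^1$ with $\alpha_0=\omega$, such that
\[
F(\alpha_u)>0\qquad\text{and}\qquad F(\alpha_u,\omega,D)\geq0\quad\text{for all }D\in\cL\text{ and all }u .
\]
Then $\alpha_1$ is a positive linear combination of elements of $\cL$.
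\end{theorem}
\begin{proof}
By Lemma \ref{lem:prime}, every prime divisor lies in $\cL$. Let $I$ be the set of $u$ for which $\alpha_u$ is pseudo-effective. It is closed and contains $0$. If $u\in I$, then $\vol(\alpha_u)\geq F(\alpha_u)>0$ by Proposition \ref{prop:volume}, so $\alpha_u$ is big. Hence $I$ is also open, and $I=[0,1]$. In particular $\alpha_1$ is big, so it is a positive combination of prime divisors.
\end{proof}

\section{Narrow Cubic Forms}\label{sec:narrow}

For a subset $K$ of a real vector space, $\cone(K)$ denotes the set of positive multiples of points of $K$.

\begin{definition}[Narrow form]\label{def:narrow}
A cubic form $G$ on a real vector space $V$ with $\dim V\geq2$ is \emph{narrow} if there is a non-empty compact convex subset $K$ of an affine hyperplane $\Pi\not\ni0$ such that:
\begin{itemize}
\item[(N1)] every $v\neq0$ with $\ind_G(v)\leq1$ lies in $\cone(K)$;
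\item[(N2)] the trilinear form $G$ is positive on $K\times K\times K$, and its maximum there is less than $8/7$ times its minimum.
\end{itemize}
\end{definition}

Narrowness is invariant under linear changes of coordinates. It is also invariant under multiplication by any $c\neq0$, since $cG(v)=G(c^{1/3}v)$. By continuity, (N2) still holds on some compact convex neighborhood of $K$ in $\Pi$, which we always denote by $K'$. The set $K'\setminus K$ is not empty, because $\dim\Pi\geq1$. The constant $8/7$ is chosen so that $(7/8)^2>3/4$. By homogeneity this gives
\begin{equation}\label{eq:34}
G(a,a,a)\,G(a,b,d)\geq\tfrac34\,G(a,a,b)\,G(a,a,d)\qquad\text{for }a,b,d\in\cone(K').
\end{equation}

\begin{lemma}\label{lem:open}
The narrow forms are an open subset of the space of cubic forms on $V$.
\end{lemma}
\begin{proof}
Let $G$ be narrow. The unit vectors outside the interior of $\cone(K')$ form a compact set on which $\ind_G\geq2$. Having index at least two is an open condition on quadratic forms. So (N1) holds with $K'$ in place of $K$ for all forms close to $G$, and so does (N2).
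\end{proof}

We now examine the form \eqref{eq:main}. Write $v=(s,y)$ with $y=(z,w)\in\C^2$, and put $q(y)=|z|^2+|w|^2+\Re(z\bar w)$. The associated bilinear form is
\[
q(y,y')=\Re(z\bar z')+\Re(w\bar w')+\tfrac12\Re(z\bar w')+\tfrac12\Re(z'\bar w),
\]
and $\frac12(|z|^2+|w|^2)\leq q(y)\leq\frac32(|z|^2+|w|^2)$. The trilinear form of $G$ is
\begin{align}\label{eq:tri}
G(v_1,v_2,v_3)={}&s_1s_2s_3+\Re(z_1z_2z_3)+\Re(w_1w_2w_3)\notag\\
&-\tfrac1{10}\big(s_1q(y_2,y_3)+s_2q(y_1,y_3)+s_3q(y_1,y_2)\big).
\end{align}
It is rational in the coordinates given by $s$ and the real and imaginary parts of $z$ and $w$.

\begin{proposition}\label{prop:example}
The cubic form $G$ of Equation \eqref{eq:main} is nonsingular and narrow, and $A_G$ satisfies HRR at $\omega=(1,0,0)$.
\end{proposition}
\begin{proof}
We have $G(\omega)=1$ and $G(\omega,v,v)=s^2-q(y)/10$, which gives HRR.

Over $\C$ we may treat $z'=\bar z$ and $w'=\bar w$ as independent variables, so that
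\[
G=s^3+\tfrac12(z^3+z'^3+w^3+w'^3)-\tfrac3{10}s\left(zz'+ww'+\tfrac12zw'+\tfrac12z'w\right).
\]
At a common zero of the partial derivatives, let $M$ be the largest of $|z|,|z'|,|w|,|w'|$. The equation $z^2=\frac15s(z'+\frac12w')$ and its three analogues give $M\leq\frac3{10}|s|$. The derivative in $s$ gives $|s|^2\leq\frac3{10}M^2$. Hence $s=M=0$, and $G$ is nonsingular.

Let $K=\{s=1,\ |z|\leq\frac15,\ |w|\leq\frac15\}$. On $K^3$, Equation \eqref{eq:tri} gives
\[
|G(v_1,v_2,v_3)-1|\leq\tfrac2{125}+\tfrac3{10}\cdot\tfrac3{25}=0.052 .
\]
Since $1.052/0.948<8/7$, Condition (N2) holds.

For (N1), let $D=(\sigma,\zeta,\eta)$ be non-zero and not in $\cone(K)$, and put $B=G(D,\cdot\,,\cdot)$. Then
\[
B(v,v)=\sigma s^2+\Re(\zeta z^2)+\Re(\eta w^2)-\tfrac{\sigma}{10}q(y)-\tfrac{s}{5}\,q\big((\zeta,\eta),y\big).
\]
We must find a plane on which $B$ is positive definite. By the symmetry exchanging $z$ and $w$, we may assume $\rho:=|\zeta|\geq|\eta|$. Choose complex numbers $z_0,w_0$ of modulus one with $\zeta z_0^2=\rho$ and $\eta w_0^2=|\eta|$.

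\emph{Case 1: $|\eta|>\frac3{20}\sigma$.} For $v=(0,\lambda z_0,\mu w_0)$ with $\lambda,\mu$ real, we have
\[
B(v,v)=\rho\lambda^2+|\eta|\mu^2-\tfrac\sigma{10}q(\lambda z_0,\mu w_0).
\]
If $\sigma<0$, this is positive definite because $q$ is. If $\sigma\geq0$, it is at least $(|\eta|-\frac3{20}\sigma)(\lambda^2+\mu^2)$, so it is again positive definite.

\emph{Case 2: $|\eta|\leq\frac3{20}\sigma$.} Then $\sigma\geq0$. Since $D\neq0$ and $D\notin\cone(K)$, we have $\rho>\sigma/5$. Put $e=(0,z_0,0)$ and $f=(1,0,-\zeta/\rho)$. Then
\begin{align*}
B(e,e)&=\rho-\tfrac{\sigma}{10}\geq\tfrac\rho2,\\
B(f,f)&\geq\sigma-|\eta|-\tfrac\sigma{10}+\tfrac\rho{10}-\tfrac{|\eta|}5\geq\tfrac\sigma2+\tfrac\rho{10},\\
|B(e,f)|&\leq\tfrac\sigma{20}+\tfrac1{10}\left(\rho+\tfrac{|\eta|}2\right)\leq\tfrac{\sigma+3\rho}{20}.
\end{align*}
Using $\sigma^2\leq5\sigma\rho$, we obtain
\[
B(e,f)^2\leq\frac{11\sigma\rho+9\rho^2}{400}<\frac{100\sigma\rho+20\rho^2}{400}\leq B(e,e)B(f,f).
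\]
So $B$ is positive definite on the span of $e$ and $f$.
\end{proof}

Both the term involving $q$ and the cross term inside $q$ are needed.

\begin{example}\label{ex:needed}
\begin{enumerate}
\item The form $s^3+\Re(z^3)+\Re(w^3)$ has empty index cone. Indeed, its Hessian is nondegenerate only where $szw\neq0$, and there the index is at least two.
\item If the term $\Re(z\bar w)$ is deleted from \eqref{eq:main}, then HRR still holds, but the form is no longer narrow. At $D=(0,1,0)$ the quadratic form is $(\Re z)^2-(\operatorname{Im}z)^2-\frac15s\Re z$, which has index one. By symmetry the three vectors $(0,\zeta,0)$ with $\zeta^3=1$ all have index one, and their sum is zero.
\end{enumerate}
\end{example}

The following is the simplest application of Theorem \ref{thm:obstruction}, and it is the model for the next section.

\begin{corollary}\label{cor:narrow}
The intersection form on $N^1(Z)_\R$ of a smooth projective threefold is never narrow. A nonsingular narrow cubic form is not realizable.
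\end{corollary}
\begin{proof}
Suppose the intersection form is narrow. The set $\cL$ and any ample class $\omega$ lie in $\cone(K)$ by (N1). Choose $b\in K'\setminus K$. The segment from $\omega$ to $b$ lies in $\cone(K')$, so by (N2) it satisfies the hypotheses of Theorem \ref{thm:obstruction}. Thus $b$ is a positive combination of elements of $\cone(K)$. Since $b\in\Pi$, this forces $b\in K$, a contradiction.

Now let $X$ be a compact K\"ahler threefold with nonsingular cup form. A class of type $(2,0)$ has square zero, so it is a singular point of the cup form. Hence $h^{2,0}(X)=0$. Then $X$ is projective by Kodaira's theorem and $H^2(X,\R)=N^1(X)_\R$, so the first assertion applies.
\end{proof}

\section{Blow Ups of Narrow Forms and the Main Theorem}\label{sec:main}

\begin{construction}\label{con:family}
Let $G$ be a nonsingular narrow cubic form on $V$. Let $k,p\geq0$, and put $n=k+3$. Let $A(G,k,p)$ be the algebra obtained from $A_G\otimes\F[x]/(x^{k+1})$, oriented by $\int v^3x^k=G(v)$, by blowing up $p$ times at a point. Its intersection form is the case $\epsilon_1=\cdots=\epsilon_p=-1$ of
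\begin{equation}\label{eq:Phi}
\Phi(v,\tau,m)=\binom n3G(v)\,\tau^k+\sum_{j=1}^p\epsilon_jm_j^n,\qquad\epsilon_j=\pm1 .
\end{equation}
Here $\tau$ is the coefficient of $x$. When $k=0$ this coordinate is omitted, here and below.
\end{construction}

We allow all signs in \eqref{eq:Phi} so that this class of forms is closed, over $\R$ and up to rescaling the $m_j$, under multiplication by non-zero constants. Our first task is to show that a K\"ahler model would be projective.

\begin{lemma}\label{lem:h20}
If a compact K\"ahler manifold $X$ realizes a form \eqref{eq:Phi}, then $h^{2,0}(X)=0$.
\end{lemma}
\begin{proof}
Multiplication by $\sqrt{-1}\,(i-j)/2$ on $H^{i,j}(X)$ defines a real derivation of the cohomology algebra which kills the top degree. Its restriction $J$ to $H^2(X,\R)$ therefore satisfies $d\Phi_u(Ju)=0$ for all $u$. It suffices to show that this identity forces the eigenvalues of $J$ to be real.

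The partial derivatives of $G$ form a regular sequence of quadrics. Hence they admit no non-trivial relation with constant or linear coefficients. Write $\Phi=\Phi_0(u_0)+\sum\epsilon_jm_j^n$ with $u_0=(v,\tau)$, and write $J(u_0,m)=(J_0u_0+Pm,\ Qu_0+Rm)$. The identity becomes
\[
(d\Phi_0)_{u_0}(J_0u_0)+(d\Phi_0)_{u_0}(Pm)+n\sum_j\epsilon_jm_j^{n-1}(Qu_0)_j+n\sum_j\epsilon_jm_j^{n-1}(Rm)_j=0 .
\]
The four terms have degrees $0,1,n-1,n$ in $m$. These are distinct because $n\geq3$, so each term vanishes. The partial derivatives of $\Phi_0$ are linearly independent, so $P=0$. Comparing monomials gives $Q=R=0$.

If $k=0$, the first term is a linear relation among the partial derivatives of $G$, so $J_0=0$. If $k\geq1$, write $J_0(v,\tau)=(J_1v+\tau b,\ c(v)+e\tau)$. The first term gives
\[
\tau^k\,dG_v(J_1v+\tau b)+k\tau^{k-1}G(v)\big(c(v)+e\tau\big)=0 .
\]
The coefficients of $\tau^{k+1}$ and $\tau^{k-1}$ give $b=0$ and $c=0$. By Euler's formula, the coefficient of $\tau^k$ is $dG_v(J_1v+\frac{ke}3v)$. Thus $J_1$ is the real scalar $-ke/3$, and $J$ is diagonal with real entries.
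\end{proof}

Next we identify the cubic forms of three-dimensional linear sections. Suppose $a\in V$ has $G(a)=1$, and put
\begin{equation}\label{eq:F0}
\begin{gathered}
\ell(v)=G(a,a,v),\qquad\beta=\frac{k(k+1)}2,\qquad\nu=\frac{k(k+1)(2k+1)}3,\\
F_0(v,\tau)=G(v)-3\beta\tau^2\ell(v)+\nu\tau^3 .
\end{gathered}
\end{equation}
For $k\geq1$, $F_0$ is the intersection form of the blow up of $A_G$ along a curve, as in Construction \ref{con:blowup}(2). For $k=0$ it is just $G$.

\begin{lemma}\label{lem:section}
In $A_G\otimes\R[x]/(x^{k+1})$ we have $\int(a+x)^k(v+\tau x)^3=F_0(v+k\tau a,\tau)$.
\end{lemma}
\begin{proof}
The left side is
\[
G(v)+3k\tau\,G(a,v,v)+3\tbinom k2\tau^2\ell(v)+\tbinom k3\tau^3 .
\]
The right side is
\[
G(v)+3k\tau\,G(a,v,v)+3(k^2-\beta)\tau^2\ell(v)+(k^3-3k\beta+\nu)\tau^3 .
\]
These agree, since $k^2-\beta=\binom k2$ and $k^3-3k\beta+\nu=\binom k3$.
\end{proof}

In the coordinates used on the right side, the class $a+x$ is $\omega_0=((k+1)a,1)$.

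\begin{proposition}\label{prop:blowups}
Let $G$ be narrow, and let $a\in\cone(K)$ satisfy $G(a)=1$. Let $F_0$ and $\omega_0$ be as above, let $m^0\in\R^p$, and put
\[
F(v,\tau,m)=F_0(v,\tau)-\sum_{j=1}^pm_j^3,\qquad\omega=(\omega_0,m^0).
\]
There is no smooth projective threefold whose intersection form on $N^1$ is a positive multiple of $F$ and on which $\omega$ is the class of an ample divisor.
\end{proposition}
\begin{proof}
Suppose there is one. Then $F(\omega)>0$, and Theorem \ref{thm:obstruction} applies to $F$ and $\omega$. Polarizing \eqref{eq:F0}, we find for $D_0=(d,t)$ and $b\in V$ that
\begin{align}
F_0(\omega_0,\omega_0,D_0)&=(k+1)(k+2)\left(\tfrac12\ell(d)-\tfrac13kt\right),\label{eq:deg}\\
F_0\big((b,0),\omega_0,D_0\big)&=(k+1)\left(G(a,b,d)-\tfrac12kt\,\ell(b)\right).\label{eq:pair}
\end{align}

\emph{Step 1: the set $\cL$.} Let $D=(D_0,m)\in\cL$ with $D_0=(d,t)$. We claim that
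\begin{equation}\label{eq:claim}
d\in\cone(K)\cup\{0\}\qquad\text{and}\qquad F_0(\omega_0,\omega_0,D_0)\geq0 .
\end{equation}
The restriction of $F(D,\cdot\,,\cdot)$ to $V$ is $G(d,\cdot\,,\cdot)$, so the first assertion follows from (N1). The second is trivial if $D_0=0$, so let $D_0\neq0$. Then $F_0(D_0,\cdot\,,\cdot)$ takes a positive value. Indeed, if $d\neq0$, its value at $(d,0)$ is $G(d)>0$. If $d=0$, then $k\geq1$ and $t\neq0$, and the form is $t\tau(\nu\tau-2\beta\ell(v))$, which is indefinite. Now $F(D,\cdot\,,\cdot)$ has index one and is the orthogonal sum of $F_0(D_0,\cdot\,,\cdot)$ and the forms $\langle-m_j\rangle$. Hence all $m_j\geq0$, and
\[
F_0(\omega_0,\omega_0,D_0)=F(\omega,\omega,D)+\sum_j(m^0_j)^2m_j>0 .
\]

\emph{Step 2: classes coming from $V$.} By \eqref{eq:deg} and \eqref{eq:claim} we have $kt\leq\frac32\ell(d)$. For $b\in\cone(K')$ we have $\ell(b)>0$, so \eqref{eq:pair} and \eqref{eq:34} give
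\begin{equation}\label{eq:nonneg}
F\big((b,0,0),\omega,D\big)\geq(k+1)\left(G(a,b,d)-\tfrac34\ell(b)\ell(d)\right)\geq0 .
\end{equation}

\emph{Step 3: the path.} Choose $b\in K'\setminus K$, and consider the polygonal path
\[
\omega=(\omega_0,m^0)\ \longrightarrow\ (\omega_0,0)\ \longrightarrow\ ((k+1)a,0,0)\ \longrightarrow\ (b,0,0).
\]
For $D\in\cL$, the linear function $F(\cdot\,,\omega,D)$ is non-negative at all four vertices. This holds at the first by the definition of $\cL$, at the second by \eqref{eq:claim}, and at the last two by \eqref{eq:nonneg}. So it is non-negative along the path.

We check that $F>0$ along the path. On the first segment, $F(\omega_0,\lambda m^0)=F_0(\omega_0)-\lambda^3\sum(m_j^0)^3$ is monotone in $\lambda\in[0,1]$. Its values at the ends are $F(\omega)>0$ and, by \eqref{eq:deg}, $F_0(\omega_0)=\binom{k+3}3>0$. On the second segment,
\[
F_0((k+1)a,\tau)=(k+1)^3-3\beta(k+1)\tau^2+\nu\tau^3
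\]
is non-increasing for $\tau\in[0,1]$, because $\nu\leq2\beta(k+1)$. So it is at least $F_0(\omega_0)$. The third segment lies in $\cone(K')$, where $F=G>0$.

By Theorem \ref{thm:obstruction}, $(b,0,0)$ is a positive combination of elements of $\cL$. Taking components in $V$ and using \eqref{eq:claim}, we get $b\in\cone(K)\cap\Pi=K$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be the cubic form \eqref{eq:main}, or any rational cubic form on $\Q^5$ sufficiently close to it, and let $k,p\geq0$. Then the AG algebra $A(G,k,p)$ satisfies HRR, and its intersection form is not realizable.

Consequently, for $n=3$ and $r\geq5$, and for $n\geq4$ and $r\geq6$, there is a standard graded AG algebra $A$ over $\Q$ with HRR, of socle degree $n$ and with $\dim A_1=r$, such that $A\otimes\R$ is not isomorphic to $H^{2\bullet}(X,\R)$ for any compact K\"ahler manifold $X$.
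\end{theorem}
\begin{proof}
Nonsingularity and HRR at $(1,0,0)$ are open conditions, and so is narrowness by Lemma \ref{lem:open}. By Proposition \ref{prop:example}, $G$ has all three properties. Lemmas \ref{lem:HRR}(2) and \ref{lem:point} show that $A(G,k,p)$ satisfies HRR. Its embedding dimension is $5+p$ if $k=0$ and $6+p$ if $k\geq1$. It remains to show that no form \eqref{eq:Phi} with $G$ nonsingular and narrow is realizable.

Suppose that $X$ realizes $\Phi$. After replacing $G$ by a multiple, rescaling the $m_j$ and changing the signs $\epsilon_j$, we may assume that $\int_Xu^n=\Phi(u)$. By Lemma \ref{lem:h20} and Kodaira's theorem, $X$ is projective and $H^2(X,\R)=H^{1,1}(X,\R)$. Let $\omega=(a,\tau_0,m^0)$ be the class of a very ample divisor.

The quadratic form $\int_X\omega^{n-2}u^2$ is nondegenerate of index one. It has the forms $\langle\epsilon_j(m_j^0)^{n-2}\rangle$ as orthogonal summands, so every $m^0_j$ is non-zero. Its restriction to $V$ is $(k+1)\tau_0^k\,G(a,\cdot\,,\cdot)$, where $\tau_0^k=1$ if $k=0$. This restriction is not zero, since a nondegenerate form of index one vanishes on no plane. Thus $a\neq0$, and $\tau_0\neq0$ if $k\geq1$. Rescaling $\tau$, and $G$ accordingly, we may assume $\tau_0=1$. Then $\ind_G(a)\leq1$, so $a\in\cone(K)$ and $G(a)>0$.

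Let $Z\subseteq X$ be the smooth threefold cut out by $k$ general members of the linear system of $\omega$. By the Lefschetz hyperplane theorem, $H^2(Z,\R)\cong H^2(X,\R)$ as Hodge structures, so this space is $N^1(Z)_\R$. For $u=(v,\tau,m)$ we have
\[
\int_Zu^3=\int(a+x)^k(v+\tau x)^3+\sum_j\epsilon_j(m_j^0)^km_j^3 .
\]
Divide by $G(a)$, and replace $G$ by $G/G(a)$. Apply Lemma \ref{lem:section}, and rescale each $m_j$ by a non-zero real number so that the coefficient of $m_j^3$ becomes $-1$. The intersection form of $Z$ and its ample class $\omega|_Z$ are now of the shape excluded by Proposition \ref{prop:blowups}.
\end{proof}

\section{Topological View and Problems}\label{sec:top}

By a theorem of C.~T.~C.~Wall \cite{Wall}, a symmetric trilinear form $\mu$ on $\Z^r$ is the cup form of a closed, simply connected, spin $6$-manifold with torsion-free homology and $H^3=0$, provided that $\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2$ and that there is a linear form $p_1$ with $p_1(x)\equiv4\mu(x,x,x)\pmod{24}$.

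\begin{example}\label{ex:manifold}
The values of the trilinear form \eqref{eq:tri} on $\Z^5=\Z\oplus\Z[i]\oplus\Z[i]$ lie in $\frac1{20}\Z$. So all values of $\mu=120\,G$ are divisible by $6$, and Wall's conditions hold with $p_1=0$. Let $M$ be the resulting manifold. It has Betti numbers $(1,0,5,0,5,0,1)$ and rational cohomology algebra $A_{120G}$.
\end{example}

\begin{corollary}\label{cor:manifolds}
For $k,p\geq0$ and $n=k+3$, the manifold
\[
(M\times\C\PP^k)\ \#\ p\,\overline{\C\PP^n}
\]
is closed, simply connected and formal, and its rational cohomology is generated in degree two and satisfies HRR. It does not have the real cohomology algebra, and hence does not have the real homotopy type, of a compact K\"ahler manifold. For $k=0$ this last assertion remains true after connected sum with any number of copies of $S^3\times S^3$.
\end{corollary}
\begin{proof}
Closed simply connected $6$-manifolds are formal \cite{NM}, and formality is preserved by products and by connected sums of simply connected manifolds \cite{FOT}. The rational cohomology algebra is $A(120G,k,p)$, to which the proof of Theorem \ref{thm:main} applies without change. Connected sum with $S^3\times S^3$ does not alter the cup form on $H^2$.
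\end{proof}

Theorem \ref{thm:sub} shows that the form \eqref{eq:main} does occur on a five-dimensional subspace of $H^2$ of a smooth rational threefold, and that this subspace can be taken to contain an ample class. What fails is the passage from such a subspace to a variety with no further divisor classes. For threefolds, Example \ref{ex:small} and Theorem \ref{thm:main} leave two values of $b_2$ undecided.

\begin{problem}
Is every rational cubic form in three or four variables with non-empty index cone realizable?
\end{problem}

\begin{problem}
Is a nonsingular rational cubic form realizable if some rational point of its index cone satisfies the conclusion of Theorem \ref{thm:obstruction}?
\end{problem}

\begin{problem}
Is there a closed symplectic $6$-manifold whose cup form is narrow and whose symplectic class lies in the index cone?
\end{problem}

\appendix
\section{Index of Examples}
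\begin{enumerate}
\item Example \ref{ex:small}: HRR implies realizability in socle degree two, and in socle degree three when $\dim A_1\leq2$.
\item Example \ref{ex:HE}: the volume of a big class can be smaller than its cube.
\item Example \ref{ex:needed}: two simplifications of \eqref{eq:main}, one losing HRR and the other losing narrowness.
\item Example \ref{ex:manifold}: a simply connected $6$-manifold whose cup form is a multiple of \eqref{eq:main}.
\end{enumerate}

\begin{thebibliography}{IMMSW}

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. 188 (2018), 381--452.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[FOT]{FOT} Y.~F\'elix, J.~Oprea and D.~Tanr\'e, \emph{Algebraic Models in Geometry}, Oxford University Press, 2008.

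\bibitem[HaWr]{HardyWright} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[Hu]{Huh} J.~Huh, \emph{Combinatorics and Hodge theory}, Proceedings of the International Congress of Mathematicians 2022, Vol.~1.

\bibitem[HuWa]{HW} J.~Huh and B.~Wang, \emph{Lefschetz classes on projective varieties}, Proc. Amer. Math. Soc. 145 (2017), 4629--4637.

\bibitem[IMMSW]{IMMSW} A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu and J.~Watanabe, \emph{Cohomological blow ups of graded Artinian Gorenstein algebras along surjective maps}, arXiv preprint, September 2021.

\bibitem[K\"u]{Kuronya} A.~K\"uronya, \emph{Positivity on subvarieties and vanishing of higher cohomology}, Ann. Inst. Fourier 63 (2013), 1717--1737.

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[NM]{NM} J.~Neisendorfer and T.~Miller, \emph{Formal and coformal spaces}, Illinois J. Math. 22 (1978), 565--580.

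\bibitem[OV]{OV} C.~Okonek and A.~Van de Ven, \emph{Cubic forms and complex 3-folds}, Enseign. Math. 41 (1995), 297--333.

\bibitem[Sc]{Schmitt} A.~Schmitt, \emph{On the non-existence of K\"ahler structures on certain closed and oriented differentiable 6-manifolds}, J. Reine Angew. Math. 479 (1996), 205--216.

\bibitem[ST]{ST} S.~Schreieder and L.~Tasin, \emph{K\"ahler structures on spin 6-manifolds}, Math. Ann. 373 (2019), 397--419.

\bibitem[Si]{Simpson} C.~Simpson, \emph{The construction problem in K\"ahler geometry}, in: Different Faces of Geometry, Kluwer/Plenum, 2004, 365--402.

\bibitem[Vo]{Voisin} C.~Voisin, \emph{Hodge structures on cohomology algebras and geometry}, Math. Ann. 341 (2008), 39--69.

\bibitem[Wa]{Wall} C.~T.~C.~Wall, \emph{Classification problems in differential topology V. On certain 6-manifolds}, Invent. Math. 1 (1966), 355--374.

\bibitem[Wi]{Wilson} P.~M.~H.~Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. 30 (2021), 631--684.

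\end{thebibliography}

\end{document}
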